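\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title{The method of cumulants for high-dimensional maxima and its application to determinantal processes and spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
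\maketitle

\begin{abstract}
We prove that cumulant bounds for the one-dimensional projections of a random vector imply a Gaussian approximation of its maximum, and of all its rectangle probabilities, with an error that is polylogarithmic in the dimension. No dependence structure is assumed, and the correlation matrix is arbitrary. Under the Statulevi\v{c}ius condition with parameters $\gamma$ and $\Delta$, the error in dimension $d$ is at most $C\Delta^{-(1-\eta)/(1+2\gamma)}(\log d)^{C}$ for every $\eta\in(0,1)$, where $C$ depends only on $\eta$. Thus the classical one-dimensional rate survives in high dimension, up to an arbitrarily small loss in the exponent. We give two applications: linear statistics of Hermitian determinantal processes and strongly Rayleigh measures, and ferromagnetic Ising models in a positive field on any graph and at any temperature.

\medskip
\noindent\textit{Keywords}: Berry--Esseen bound; Cumulants; Determinantal process; High-dimensional central limit theorem; Lee--Yang theorem; Maximum.
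\end{abstract}

\section{Introduction}

Consider a random configuration $\Xi$, such as the eigenvalues of a random matrix, the edges of a random spanning tree or the up-spins of an Ising model. Given test functions $f_1,\dots,f_d$, put $\Xi(f)=\sum_{x\in\Xi}f(x)$ and
\begin{equation}\label{stat}
X_j=\frac{\Xi(f_j)-E[\Xi(f_j)]}{\sqrt{\Var[\Xi(f_j)]}},\qquad j=1,\dots,d.
\end{equation}
Questions about discrepancy and simultaneous inference lead to the distribution of $\max_j|X_j|$, with $d$ much larger than the number of points. One would like to replace $X=(X_1,\dots,X_d)$ by the centered Gaussian vector $Z$ with the same covariance matrix. The error is measured by
\[
\rho(X)=\sup_{A}|P(X\in A)-P(Z\in A)|,
\]
where $A$ ranges over all products of $d$ intervals.

For $d=1$ there is a general tool that does not use the structure of the model. Rudzkis, Saulis and Statulevi\v{c}ius \cite{RSS} proved that if the cumulants of a standardized variable satisfy $|\kappa_k|\leq(k!)^{1+\gamma}\Delta^{-(k-2)}$ for $k\geq3$, then its Kolmogorov distance to the normal law is $O(\Delta^{-1/(1+2\gamma)})$. Such bounds are known for a long list of models in random matrix theory, stochastic geometry, combinatorics and statistical mechanics; see \cite{SS,FMN,DJS}. They typically hold for all bounded test functions, and hence for linear combinations of the variables \eqref{stat}. The problem studied here is whether this one-dimensional information controls $\rho(X)$ when $d$ is very large. We show that it does: if the above cumulant bound holds for $\ip aX$ whenever $\|a\|_1\leq1$, then
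\begin{equation}\label{intro}
\rho(X)\leq C\,\Delta^{-(1-\eta)/(1+2\gamma)}(\log d)^{C}
\end{equation}
for all $d\geq3$ and $\eta\in(0,1)$, with $C=C(\eta)$.

Two bodies of work are closest to this result. The first is the high-dimensional central limit theorem of Chernozhukov, Chetverikov and Kato \cite{CCK13,CCK17}. For sums of $n$ independent vectors with unrestricted correlations, the rate was improved to $n^{-1/4}$ in \cite{CCKK22}, to $n^{-1/3}$ in \cite{GZ}, and very recently to $n^{-1/2}$ in \cite{CCKK26,LM,Opt}, in each case up to logarithmic factors. Extensions cover Stein kernels, exchangeable pairs and local dependence \cite{FK}, as well as time series \cite{ZW,Phys}. These proofs rest on a coupling, an integration by parts formula or a decomposition into nearly independent pieces. A cumulant bound supplies none of these directly.

The second body of work derives normal approximations from cumulants or from zero-free regions of generating functions. M\'eliot and Nikeghbali \cite{MN} obtained multivariate rates by the method of cumulants, and Heuberger and Kropf \cite{HK} proved a multivariate quasi-power theorem. Ghosh, Liggett and Pemantle \cite{GLP} and Michelen and Sahasrabudhe \cite{MS} proved multivariate limit theorems for strongly Rayleigh vectors. These results concern a fixed dimension, and pass through Fourier analysis in $\R^d$ or the Cram\'er--Wold device. To our knowledge, no bound with polylogarithmic dependence on $d$ was known under cumulant conditions alone, at any rate.

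There is also a connection with the problem of fooling test functions by moment matching \cite{Baz,Raz,KKM,PTF}. The usual approach there is to approximate the test function by polynomials under the reference measure. This requires the moments to agree exactly, or up to an error that is small compared with the coefficients of the polynomials. In our setting each of the $d^3$ third moments may be off by about $1/\Delta$, while $d$ is exponential in a power of $\Delta$. A polynomial that is small under the law of $Z$ may then be very large under the law of $X$. Our main step is to construct polynomial approximations that are valid under the law of $X$ itself.

Section \ref{sec:main} states the ingredients of the proof and the main theorem. Section \ref{sec:appl} contains the applications. Standard tools are recalled in Appendix \ref{sec:prelim}, and the proofs are given in Appendix \ref{sec:proofs}.

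\section*{Notation}

For complex vectors, $\ip zw=\sum_jz_jw_j$ is the bilinear pairing and $z^*$ is the conjugate transpose. We write $\|z\|_1$, $|z|$ and $\|z\|_\infty$ for the $\ell_1$, Euclidean and maximum norms. For a random variable $\xi$, $\|\xi\|_2$ is its $L^2$ norm and $\kappa_k(\xi)$ is its $k$th cumulant. We use multi-index notation, and $\partial_v=\sum_jv_j\partial_j$. For vectors $v_1,\dots,v_m$ in a Hilbert space, $\vol(v_1,\dots,v_m)$ is the square root of their Gram determinant; it equals $1$ if $m=0$. For a set, $\vol$ is Lebesgue measure.

We put $g(u)=1/(1+e^u)$. A \emph{logistic product} on $\R^n$ is a function $f(x)=\prod_{j=1}^ng(x_j-y_j)$ with $y\in\R^n$.

\section{Main results}\label{sec:main}

Let $X$ be a centered random vector in $\R^d$ whose covariance matrix $\Sigma$ has unit diagonal, and let $Z\sim N(0,\Sigma)$. For $\delta>0$ we consider the following condition.
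\begin{itemize}
\item[{[C$_\delta$]}] For every integer $k$ with $3\leq k\leq\delta^{-2}$, the vector $X$ has finite moments of order $k$, and
\[
|\kappa_k(\ip aX)|\leq k!\,\delta^{k-2}\|a\|_1^k\qquad\text{for all }a\in\R^d.
\]
\end{itemize}
By multilinearity, it suffices that every joint cumulant of $k$ coordinates of $X$ be at most $k!\,\delta^{k-2}$ in absolute value.

We begin with the polynomial approximation, which is stated for a general vector $Y$.

\begin{proposition}\label{jackson}
Let $H$ be an integer larger than a suitable universal constant, and put $K=H^{21}$. Let $Y$ be a centered random vector in $\R^n$, $n\leq e^H$, with finite moments of order $2K$ and with covariance matrix $S$ satisfying $\max_jS_{jj}\leq H^2$. Let $G\sim N(0,S)$ be independent of $Y$, put $V=Y+\ii G$, and suppose that
\begin{equation}\label{quasi}
|E[V^\alpha]|\leq K^{-80|\alpha|}\qquad\text{for }|\alpha|\leq2K.
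\end{equation}
Then there is a sequence $\chi(k)\in[0,1]$, with $\chi(0)=1$ and $\chi(k)=0$ for $k\geq K$, such that the polynomial
\[
Qf(x)=\sum_\alpha\chi(|\alpha|)\frac{E[\partial^\alpha f(G)]}{\alpha!}E[(x+\ii G)^\alpha]
\]
satisfies $\|f(Y)-Qf(Y)\|_2\leq e^{-H}$ for every logistic product $f$.
\end{proposition}

\begin{rmk}
The operator $Q$ is a smooth truncation of the Hermite expansion. We show that under the law of $Y$ it almost commutes with multiplication by a coordinate, and then insert the factors of $f$ one at a time. Telescoping over the factors of a product also appears in Razborov's proof \cite{Raz} of Bazzi's theorem \cite{Baz}, for exactly matching moments on the discrete cube. To handle the inexact matching in \eqref{quasi}, we interpolate between an entrywise estimate and a Hilbert space estimate.
\end{rmk}

Condition [C$_\delta$] does not say explicitly that the cumulants are smaller in directions where the variance is small. The next lemma shows that they are, which is why we need no assumption on $\Sigma$. Put $J=\lfloor\delta^{-2}/2\rfloor$. Let $c_k$ be the homogeneous polynomial on $\C^d$ that equals $\kappa_k(\ip aX)/k!$ at real $a$, and set
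\[
\Psi(z)=\sum_{k=3}^{2J}c_k(z),\qquad\Phi(z)=\exp\bigl(\tfrac12z^\top\Sigma z+\Psi(z)\bigr),\qquad e_J(u)=\sum_{k<J}\frac{u^k}{k!}.
\]

\begin{lemma}\label{improve}
Let $\theta\in(0,1)$ and $R=\delta^{-1+\theta}$. Suppose that \textup{[C$_\delta$]} holds and that $\delta$ is smaller than a constant depending only on $\theta$. Then the following hold for all $z,z'\in\C^d$ and $a\in\R^d$ of $\ell_1$ norm at most $R$.

\textup{(a)} $|E[e_J(\ip zX)e_J(\ip{z'}X)]-\Phi(z+z')|\leq e^{-J}$ and $\|e^{\ii\ip aX}-e_J(\ii\ip aX)\|_2\leq e^{-J}$.

\textup{(b)} $|\Psi(z)|\leq R^{-1}\|z\|_1(1+z^*\Sigma z)$.
\end{lemma}

\begin{rmk}
Part (b) is a quantitative form of Marcinkiewicz's theorem. The idea of controlling higher cumulants by the variance through the inequality $|E[e^{z\xi}]|\leq E[e^{(\re z)\xi}]$ is taken from \cite{MS}; see also \cite{DGTT}. The version needed here involves only finitely many moments.
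\end{rmk}

These two results give a comparison with \emph{relative} error. It applies to products whose factors may be very steep, provided that they are steep in only a few Gaussian directions.

\begin{proposition}\label{relative}
There are universal constants $C_0$ and $M_0$ for which the following holds in the setting of Lemma \ref{improve}. Let $M\geq M_0$ be an integer, let $1\leq\beta\leq e^M$, and assume that $\varepsilon:=\beta M^{C_0}/R\leq1$. Let $a_1,\dots,a_n\in\R^d$ satisfy $\|a_j\|_1\leq\beta$, where $n\leq e^M$. Suppose that some subspace of $L^2$ of dimension at most $M$ is within distance $M$ of each variable $\ip{a_j}Z$. Then, for every $y\in\R^n$, the function $F(x)=\prod_jg(\ip{a_j}x-y_j)$ satisfies
\[
|E[F(X)]-E[F(Z)]|\leq\varepsilon E[F(Z)]+e^{-M}.
\]
\end{proposition}

To decompose the indicator of a rectangle into such products, we use an anti-concentration inequality. It says that a Gaussian point of a polyhedron is rarely close to many facets with well-separated normals.

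\begin{lemma}\label{facets}
Let $\xi$ be a standard Gaussian vector in a Euclidean space, let $v_1,\dots,v_n$ be vectors of norm at most $1$, and let $y\in\R^n$. Let $s\in(0,1)$, $\sigma>0$, $A\geq1$ and $m\in\mathbb N$. Denote by $\mathcal E$ the event that $\ip{v_j}\xi\leq y_j+s$ for all $j$ and that there are indices $j_1,\dots,j_m$ with
\[
\ip{v_{j_l}}\xi\geq y_{j_l}-s\quad(l=1,\dots,m),\qquad\vol(v_{j_1},\dots,v_{j_m})\geq\sigma^m.
\]
Then $P(\mathcal E)\leq2(24m^3As^{1/4}/\sigma)^m+2(m+1)ne^{-A^2/2}$.
\end{lemma}

Applying Proposition \ref{relative} and Lemma \ref{facets} on a decreasing sequence of scales yields our main result.

\begin{theorem}\label{main}
For every $\eta\in(0,1)$ there is a constant $C$, depending only on $\eta$, such that \textup{[C$_\delta$]} implies
\[
\rho(X)\leq C\delta^{1-\eta}(\log d)^C\qquad\text{for all }d\geq3.
\]
\end{theorem}

The same bound therefore holds for the Kolmogorov distance between $\max_jX_j$ and $\max_jZ_j$, and between $\max_j|X_j|$ and $\max_j|Z_j|$. Since [C$_\delta$] involves only finitely many cumulants, the theorem also covers variables without exponential moments.

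\begin{corollary}\label{statu}
Let $\gamma\geq0$, $\Delta>0$ and $d\geq3$. If $|\kappa_k(\ip aX)|\leq(k!)^{1+\gamma}\Delta^{-(k-2)}$ for all $k\geq3$ and $\|a\|_1\leq1$, then \eqref{intro} holds.
\end{corollary}

\begin{rmk}[Sharpness]
No power of $\delta$ larger than $1$ is possible. Indeed, take all coordinates equal to a normalized sum of $n$ independent signs. Then [C$_\delta$] holds with $\delta=2/\sqrt n$ by Lemma \ref{strip} below, and the law has an atom of mass of order $n^{-1/2}$. We do not know whether $\eta$ can be taken to be $0$. The power of $\log d$ given by the proof is very large, and we have not tried to optimize it. For independent bounded summands, the bounds of \cite{CCKK26,Opt} are sharper in both respects.
\end{rmk}

\section{Application to determinantal processes and spin systems}\label{sec:appl}

Throughout this section $d\geq3$, $\eta\in(0,1)$, and $C$ depends only on $\eta$.

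\subsection{Determinantal processes and strongly Rayleigh measures}

A determinantal process on a locally compact Polish space is called \emph{Hermitian} if its kernel defines a locally trace class operator $\mathcal K$ with $0\leq\mathcal K\leq I$; see \cite{Sos00}. A random subset $\Xi$ of a finite set is \emph{strongly Rayleigh} if $E[\prod_{v\in\Xi}z_v]\neq0$ whenever all $\im z_v>0$. Weighted spanning trees and conditional Poisson samples are examples \cite{BBL}. Both classes are covered by the following one-dimensional lemma. It is a version of an estimate of \cite{MS}, and we use their reflection argument to prove it.

\begin{lemma}\label{strip}
Let $\xi$ be a real random variable with $\log E[e^{x\xi}]=O(e^{|x|})$ on $\R$. If $E[e^{z\xi}]\neq0$ for $|\im z|<\pi/2$, then $|\kappa_k(\xi)|\leq k!\,2^{k-2}\Var[\xi]$ for all $k\geq3$.
\end{lemma}

\begin{proposition}\label{dpp}
Let $\Xi$ be a Hermitian determinantal process or a strongly Rayleigh set. Let $f_1,\dots,f_d$ be real, measurable and compactly supported, with $|f_j|\leq1$ and $\Var[\Xi(f_j)]\geq\sigma^2>0$. Then the vector \eqref{stat} satisfies
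\[
\rho(X)\leq C\sigma^{-1+\eta}(\log d)^C.
\]
\end{proposition}

\begin{rmk}
This is a quantitative, high-dimensional form of the central limit theorems in \cite{Sos02,GLP,MS}. The bound involves neither the number of points nor any decay of the kernel. In particular, it applies to hyperuniform processes, whose variances are of smaller order than their means.
\end{rmk}

\subsection{Spin systems with a zero-free partition function}

\begin{proposition}\label{spin}
Let $\xi$ be a random vector in $[-1,1]^n$ and let $r,\lambda\in(0,1]$. Suppose that $E[e^{\ip z\xi}]\neq0$ for all $z\in\C^n$ with $\|z\|_\infty<r$. Let $f_1,\dots,f_d\in[-1,1]^n$ satisfy $\Var[\ip{f_j}\xi]\geq\lambda n$, and let $X_j$ be the standardization of $\ip{f_j}\xi$. Then
\[
\rho(X)\leq C(\lambda^{3/2}r^2\sqrt n)^{-1+\eta}(\log d)^C.
\]
\end{proposition}

Consider the Ising measure on $\{-1,1\}^n$ with weights $\exp(\sum_{u<v}J_{uv}\xi_u\xi_v+\sum_vh_v\xi_v)$, where $J_{uv}\geq0$. By the Lee--Yang theorem \cite{LY}, its partition function does not vanish when all the fields have positive real part. Proposition \ref{spin} therefore applies as soon as $h_v\geq r$ for all $v$. The graph and the strength of the interactions are arbitrary.

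\appendix
\section*{Appendix}

\section{Preliminaries}\label{sec:prelim}

\subsection{Gaussian analysis}

Let $G,G'$ be independent $N(0,S)$ vectors in $\R^n$, and let $u,v$ be smooth complex-valued functions all of whose derivatives are square integrable under $N(0,S)$. Identities between functions are understood on the range of $S$, which carries every centered law with covariance $S$. By Stroock's formula, the projection of $u$ on the $k$th Wiener chaos is
\[
\Pi_ku(x)=\sum_{|\alpha|=k}\frac{E[\partial^\alpha u(G)]}{\alpha!}E[(x+\ii G)^\alpha].
\]
For a finitely supported sequence $\psi$, write $\psi(\sN)=\sum_k\psi(k)\Pi_k$. We use the following standard facts; see \cite[Chapters 1--2]{NP} for (G1)--(G3).

\begin{itemize}
\item[(G1)] If $w$ is in the complexified range of $S$, then $\partial_w\psi(\sN)=\psi(\sN+1)\partial_w$. With $\sd_j=\partial_{Se_j}$ and $\sd_j^*=x_j-\sd_j$, we have $\sd_j^*\Pi_k=\Pi_{k+1}\sd_j^*$ and $\Pi_0\sd_j^*=0$.
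\item[(G2)] For $0\leq t\leq1$, $\sum_kt^kE[\Pi_ku(G)\Pi_kv(G)]=E[u(G)v(tG+\sqrt{1-t^2}G')]$.
\item[(G3)] For $h\in\mathbb N$, the sum $\sum_{k\geq h}\frac{k!}{(k-h)!}\|\Pi_ku(G)\|_2^2$ is the mean square norm of the $h$th Malliavin derivative of $u(G)$. Hence it is at most
$(\max_jS_{jj})^h\,\bigl\|\sum_{j_1,\dots,j_h}|\partial_{j_1}\cdots\partial_{j_h}u(G)|\bigr\|_2^2$.
\item[(G4)] Every polynomial $p$ satisfies $p(x)=E[p(x+\ii G+G')]$, since $E[e^{\ip t{\ii G+G'}}]=1$.
\end{itemize}

We also need Nazarov's inequality \cite{Naz}, in the form of \cite[Lemma 4.3]{CCK16}. If $Z$ is Gaussian in $\R^d$ with unit variances, then for all $y\in\R^d$ and $s>0$,
\begin{equation}\label{nazarov}
P\bigl(|\max_j(Z_j-y_j)|\leq s\bigr)\leq2s(\sqrt{2\log d}+2).
\end{equation}

\subsection{Logistic products}

For a smooth function $u$ on $\R^n$ and $r>0$, put $[u]_r(x)=\sum_\alpha r^{|\alpha|}|\partial^\alpha u(x)|/\alpha!$. The Leibniz rule and the binomial theorem give
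\begin{equation}\label{wiener}
[uv]_r\leq[u]_r[v]_r,\qquad[\partial_w^pu/p!]_r\leq(\|w\|_\infty/r)^p[u]_{2r}\quad(w\in\C^n).
\end{equation}

\begin{lemma}\label{logistic}
A logistic product $f$ satisfies $[f]_r\leq f^{1-2r}\leq1$ for $r\leq1/4$.
\end{lemma}

\begin{proof}
Write $g=g(u)$. We have $g(u+w)=g/\{1+(1-g)(e^w-1)\}$. Expanding in $w$ and using $(e^r-1)/(2-e^r)\leq2r$, we get $[g]_r\leq g\{1+2r(1-g)\}$. This is at most $g^{1-2r}$ because $1-g\leq-\log g$. Now apply \eqref{wiener}.
\end{proof}

We also have $1-g(u)=g(-u)$, and $|g(z)|\leq1$ for $|\im z|\leq\pi/2$. The partial fraction expansion of $\tanh$ gives
\begin{equation}\label{ML}
g(u)=\frac12-\lim_{L\to\infty}\sum_{k\text{ odd},\,|k|\leq L}\frac1{u-\ii\pi k}\qquad(u\in\R),
\end{equation}
with partial sums bounded by $1/2$ in absolute value.

\subsection{Two facts from complex analysis}

If $u$ is entire on $\C^n$ and $|u(t)|\leq1$ for $\|t\|_1\leq A$, then
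\begin{equation}\label{cauchy}
|\partial^\alpha u(0)|\leq(|\alpha|/A)^{|\alpha|}.
\end{equation}
This is Cauchy's estimate for $u(s_1e_{j_1}+\dots+s_ke_{j_k})$ on the polydisc of radius $A/k$, where $k=|\alpha|$.

Next let $u$ be holomorphic in $\re\zeta>0$ and continuous up to the boundary. Suppose that $|u|\leq1$ everywhere and $|u|\leq\epsilon\leq1$ on the positive axis. The two-constants theorem, applied in each quadrant, gives
\begin{equation}\label{twoconst}
|u(\zeta)|\leq\epsilon^{1-2|\arg\zeta|/\pi}.
\end{equation}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{jackson}}

Put $h=H^2$, $D=H^7$, $w=D/\sqrt h$ and $\epsilon=K^{-80}$, and note that $K=D^3$. Define
\[
\psi_0(l)=e^{-(l-D)^2/(2w^2)},\qquad\psi(l)=\psi_0(l)1_{\{l\leq K\}},\qquad\chi(l)=\frac1s\sum_{l'>l}\psi(l'),
\]
where $s=\sum_{l>0}\psi(l)\geq1$. Thus $Q=\chi(\sN)$. Let $G'\sim N(0,S)$ be independent of $(Y,G)$, and write $\|u\|_*=\|[u]_{1/8}(G')\|_2$.

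By (G4) and \eqref{quasi}, $E[Y_j^{2K}]=E[(G'_j+V_j)^{2K}]\leq E[(|G'_j|+1)^{2K}]$. The $L^{2K}$ norm of $\|V\|_\infty$ is therefore at most $n^{1/(2K)}(2H\sqrt{2K}+1)\leq K/16$. Hence
\begin{equation}\label{Vmom}
E[(16\|V\|_\infty)^k]\leq K^k\qquad(k\leq2K).
\end{equation}

In Steps 1--3 we prove that every smooth $u$ with $\|u\|_*<\infty$ satisfies
\begin{equation}\label{band}
\|(\psi(\sN+\nu)u)(Y)\|_2\leq e^{-h/20}\|u\|_*\qquad(\nu=0,1).
\end{equation}

\medskip\noindent\textit{Step 1: expansion of the square.}
Let $u$ be real with $\|u\|_*\leq1$, and put $u_p=\partial_V^pu/p!$. Apply (G4) to the square of the polynomial $\psi(\sN+\nu)u$, and expand both factors around $G'$. By (G1) and the orthogonality of the chaoses,
\begin{equation}\label{square}
E[(\psi(\sN+\nu)u)(Y)^2]=\sum_{p,q=0}^KB_{pq},\qquad B_{pq}=\sum_{l\geq0}\psi(l+p+\nu)\psi(l+q+\nu)\Gamma_l,
\end{equation}
where $\Gamma_l=E[\Pi_lu_p(G')\,\Pi_lu_q(G')]$. Here $\Pi_l$ acts for fixed $V$, and the expectation is over $V$ and $G'$.

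Fix $p,q$, and put $k=p+q$ and $\Gamma(t)=\sum_l\Gamma_lt^l$. By \eqref{wiener},
\begin{equation}\label{up}
|u_p|\leq[u_p]_{1/16}\leq(16\|V\|_\infty)^p[u]_{1/8}.
\end{equation}
The Cauchy--Schwarz inequality and \eqref{Vmom} then give
\begin{equation}\label{hilbert}
\sum_l|\Gamma_l|\leq K^k.
\end{equation}
For $t\in[0,1]$ we can instead use (G2) and integrate over $V$ first. With $G'_t$ a $t$-correlated copy of $G'$,
\[
\Gamma(t)=\sum_{|\alpha|=p,\,|\alpha'|=q}E[V^{\alpha+\alpha'}]\,\frac{E[\partial^\alpha u(G')\,\partial^{\alpha'}u(G'_t)]}{\alpha!\,\alpha'!}.
\]
By \eqref{quasi}, it follows that
\begin{equation}\label{entry}
|\Gamma(t)|\leq(8\epsilon)^k\leq K^k\epsilon^k\qquad(0\leq t\leq1).
\end{equation}

\medskip\noindent\textit{Step 2: the terms with $k\leq h/(8\log K)$.}
For $l\geq D/4$ we have $l!/(l-h)!\geq(D/8)^h$. So (G3) shows that every smooth $v$ satisfies
\[
\sum_{l\geq D/4}\|\Pi_lv(G')\|_2^2\leq\frac{(16Hh)^{2h}}{(D/8)^h}\|[v]_{1/16}(G')\|_2^2\leq e^{-h}\|[v]_{1/16}(G')\|_2^2.
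\]
Together with \eqref{up} and \eqref{Vmom}, this gives $\sum_{l\geq D/4}|\Gamma_l|\leq e^{-h}K^k$. For $l<D/4$, both arguments of $\psi$ in \eqref{square} are at most $D/2$, so the product of the two values is at most $e^{-h/4}$. Using \eqref{hilbert}, we obtain $|B_{pq}|\leq2e^{-h/4}K^k\leq2e^{-h/8}$.

\medskip\noindent\textit{Step 3: the terms with $k>h/(8\log K)$.}
By \eqref{hilbert}, replacing $\psi$ with $\psi_0$ changes $B_{pq}$ by at most $K^{2K}e^{-hKD/8}\leq e^{-h}$. With $c=D-\nu-k/2\leq D$, we have
\[
\psi_0(l+p+\nu)\psi_0(l+q+\nu)=e^{-(p-q)^2/(4w^2)}e^{-(l-c)^2/w^2}.
\]
For any $x>0$, the Gaussian integral along the line $\zeta=x+\ii y$ gives
\begin{equation}\label{line}
\sum_l\Gamma_le^{-(l-c)^2/w^2}=\frac w{2\sqrt\pi}\int_\R\Gamma(e^{-\zeta})e^{c\zeta+w^2\zeta^2/4}\,dy.
\end{equation}
Take $\Lambda=\frac k4\log(1/\epsilon)$ and $x=\sqrt\Lambda/w$. Since $1-\frac2\pi\arctan2>\frac14$, the bounds \eqref{hilbert}, \eqref{entry} and \eqref{twoconst} yield $|\Gamma(e^{-\zeta})|\leq K^ke^{-\Lambda}$ for $|y|\leq2x$. The set $|y|>2x$ has mass at most $e^{-\Lambda}$ under the probability density $\frac w{2\sqrt\pi}e^{-w^2y^2/4}$, and there we use \eqref{hilbert}. Moreover, $cx\leq\sqrt{h\Lambda}\leq h+\Lambda/4$. The modulus of \eqref{line} is thus at most
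\[
2K^ke^{cx+\Lambda/4-\Lambda}\leq2e^h(K\epsilon^{1/8})^k=2e^hK^{-9k}\leq2e^{-h/8}.
\]
Altogether, \eqref{square} is at most $3(K+1)^2e^{-h/8}$. For large $H$ this proves \eqref{band}; for complex $u$ we treat the real and imaginary parts separately.

\medskip\noindent\textit{Step 4: commutators.}
We have $x_j=\sd_j+\sd_j^*$ and $\chi(l-1)-\chi(l)=\psi(l)/s$ for $l\geq1$. Hence (G1) gives
\[
x_jQu-Q(x_ju)=s^{-1}\{\psi(\sN)\sd_j^*u-\psi(\sN+1)\sd_ju\}.
\]
If $[u]_{1/4}\leq1$ on $\R^n$, then \eqref{wiener} and $\|Se_j\|_\infty\leq H^2$ give $\|\sd_ju\|_*\leq8H^2$ and $\|\sd_j^*u\|_*\leq9H^2$. Therefore, by \eqref{band},
\begin{equation}\label{comm}
\|Y_jQu(Y)-Q(x_ju)(Y)\|_2\leq\tau\sup_x[u]_{1/4}(x),\qquad\tau:=17H^2e^{-h/20}.
\end{equation}

Let $f_j(x)=\prod_{l\leq j}g(x_l-y_l)$, with $f_0=1$. For odd $k$, put $z=y_j+\ii\pi k$ and $u=f_{j-1}/(x_j-z)$. Lemma \ref{logistic} and \eqref{wiener} give $[u]_{1/4}\leq(\pi|k|-1/4)^{-1}$. Since
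\[
\frac{Qf_{j-1}}{x_j-z}-Q\Bigl(\frac{f_{j-1}}{x_j-z}\Bigr)=-\frac{x_jQu-Q(x_ju)}{x_j-z},
\]
\eqref{comm} shows that the left side, evaluated at $Y$, has $L^2$ norm at most $\tau/\{\pi|k|(\pi|k|-1/4)\}$. These bounds sum to less than $\tau$. By \eqref{ML}, bounded convergence and the continuity of the finite rank operator $Q$ on $L^2(N(0,S))$, we get
\[
\|g(Y_j-y_j)Qf_{j-1}(Y)-Qf_j(Y)\|_2\leq\tau.
\]
Finally, $0\leq g\leq1$ and $Q1=1$. Induction on $j$ gives $\|f(Y)-Qf(Y)\|_2\leq n\tau\leq e^{-H}$.\qed

\subsection{Proof of Lemma \ref{improve}}

Homogeneity gives
\begin{equation}\label{complexify}
c_k(z)=\frac{2^k}{2\pi}\int_0^{2\pi}c_k(\re(e^{-\ii t}z))e^{\ii kt}\,dt.
\end{equation}
The vector $a=\re(e^{-\ii t}z)$ satisfies $\|a\|_1\leq\|z\|_1$ and $a^\top\Sigma a\leq z^*\Sigma z$. Thus $|c_k(z)|\leq2^k\delta^{k-2}\|z\|_1^k$ for $2\leq k\leq2J$, and
\begin{equation}\label{crude}
\sum_{k=2}^{2J}|c_k(z)|\leq6\|z\|_1^2\leq J\qquad\text{if }\|z\|_1\leq1/(8\delta).
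\end{equation}

(a) We prove the claim for all vectors of $\ell_1$ norm at most $1/(400\delta)$. By \eqref{crude}, $|\Phi(sz+tz')|\leq e^J$ for $|s|,|t|\leq25$. Its Taylor coefficient at $s^kt^l$ is therefore at most $e^J25^{-k-l}$ in modulus. For $k+l\leq2J$, this coefficient equals $E[\ip zX^k\ip{z'}X^l]/(k!\,l!)$. Summing the bounds over $\max(k,l)\geq J$ proves the first inequality. In the same way, $E[\ip aX^{2J}]\leq(2J)!\,e^J50^{-2J}$. The second inequality follows because $|e^{\ii u}-e_J(\ii u)|\leq|u|^J/J!$ for real $u$.

(b) Put $R_1=\delta^{-1+\theta/2}$ and $k_0=\lceil6/\theta\rceil$. Fix a real $a$ with $\|a\|_1=1$ and write $c_k=c_k(a)$. For complex $|\zeta|\leq R_1$, apply (a) to the pairs $(\zeta a/2,\zeta a/2)$ and $(\zeta a/2,\bar\zeta a/2)$. Since $|E[U^2]|\leq E[|U|^2]$ for any complex variable $U$, we get
\[
|\Phi(\zeta a)|\leq\Phi((\re\zeta)a)+2e^{-J}\leq2\Phi((\re\zeta)a).
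\]
The last step uses $\Phi((\re\zeta)a)\geq e^{-6R_1^2}$. Also $\sum_{k_0<k\leq2J}|c_k|R_1^k\leq1/10$ for small $\delta$. Taking logarithms, we find that $q(\zeta)=\sum_{k=2}^{k_0}c_k\zeta^k$ satisfies
\begin{equation}\label{ridge}
\re q(\zeta)\leq q(\re\zeta)+1\qquad(|\zeta|\leq R_1).
\end{equation}

Let $\mu=\min_{3\leq k\leq k_0}(1-|\cos(2\pi/k)|^k)>0$ and $L=4k_0/\mu$. For two nonzero coefficients $c_k,c_l$ with $k\neq l$, the values of $\log r$ at which $|c_k|r^k/(|c_l|r^l)\in[1/L,L]$ form an interval of length at most $2\log L$. Hence there is $r\in[r_0,R_1]$, where $r_0=L^{-k_0^2}R_1$, at which one term $|c_k|r^k$ of $q$ is at least $L$ times each of the others.

Suppose that this term is nonzero and has $k\geq3$. In \eqref{ridge}, take $\zeta=re^{2\pi\ii/k}$ if $c_k>0$ and $\zeta=re^{\pi\ii/k}$ if $c_k<0$. This gives $(\mu-2k_0/L)|c_k|r^k\leq1$, that is, $|c_k|r^k\leq2/\mu$. In every case, therefore, $|c_l|r^l\leq c_2r^2+2/\mu$ for all $3\leq l\leq2J$. By homogeneity, every real $a$ satisfies
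\[
|c_l(a)|\leq(\|a\|_1/r_0)^{l-2}a^\top\Sigma a+(2/\mu)(\|a\|_1/r_0)^l.
\]
Insert this in \eqref{complexify} and sum over $l\geq3$. For $\|z\|_1\leq r_0/4$ we obtain $|\Psi(z)|\leq C_\theta r_0^{-1}\|z\|_1(1+z^*\Sigma z)$. Since $r_0/R\to\infty$ as $\delta\to0$, this proves (b).\qed

\subsection{Proof of Proposition \ref{relative}}

Put $H=M^5$, $K=H^{21}$ and $A=K^{82}$. Define $C_0$ by $M^{C_0}=M^{10}A^5$, and let
\[
\vartheta=\beta A^5/R=\varepsilon M^{-10}.
\]
Note that $J\geq R\geq M^{C_0}$. We call a quantity \emph{negligible} if its modulus is at most $e^{-cM^4}$ for a universal $c>0$ and all large $M$. This property is preserved under multiplication by $e^{O(M^3)}$.

\medskip\noindent\textit{Step 1: separating the steep directions.}
Let $u_j=\ip{a_j}Z$. Choose $I\subset\{1,\dots,n\}$ maximizing $\vol(u_l:l\in I)/(4M)^{|I|}$. Put $m=|I|$, let $\sC$ be the covariance matrix of $(u_l)_{l\in I}$, and write $u_j=\sum_{l\in I}\lambda_{jl}u_l+r_j$ with $r_j$ orthogonal to $(u_l)_{l\in I}$. Compare $I$ with the sets obtained by adding, exchanging or removing one index, and with the empty set. This gives, respectively,
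\[
\|r_j\|_2\leq4M,\qquad|\lambda_{jl}|\leq1,\qquad(\sC^{-1})_{ll}\leq1,\qquad\det\sC\geq(16M^2)^m.
\]
The third inequality implies
\begin{equation}\label{supC}
\|v\|_\infty^2\leq v^\top\sC v\qquad(v\in\R^m).
\end{equation}
The $M$ largest eigenvalues of $\sC$ are at most $m\beta^2$, and by the subspace assumption the others sum to at most $mM^2$. If $m\geq2M$, the inequality of arithmetic and geometric means gives $\det\sC\leq(m\beta^2)^M(2M^2)^m$, so that $8^m\leq e^{3M^2}$. In any case $m\leq2M^2$. When $m=0$, the integrals over $\R^m$ below are read as evaluations at $0$.

Define
\[
W=(\ip{a_l}X)_{l\in I},\qquad b_j=a_j-\sum_{l\in I}\lambda_{jl}a_l,\qquad Y=(\ip{b_j}X)_{j\leq n}.
\]
The vectors $W$ and $Y$ are uncorrelated, and the covariance matrix $S$ of $Y$ has $S_{jj}\leq16M^2$. For $w\in\R^m$, consider the logistic product $f_w(x)=\prod_jg(x_j+\sum_l\lambda_{jl}w_l-y_j)$. Let $\phi$ be the density of $N(0,\sC)$, and let $G\sim N(0,S)$ be independent of $X$. Then
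\begin{equation}\label{split}
F(X)=f_W(Y),\qquad E[F(Z)]=\int\phi(w)E[f_w(G)]\,dw.
\end{equation}

For $\zeta\in\C^m$ and $t\in\C^n$, put $z=\sum_l\zeta_la_l+\sum_jt_jb_j$ and
\[
\Theta(\zeta,t)=\Phi(z)e^{-t^\top St/2}=\exp\bigl(\tfrac12\zeta^\top\sC\zeta+\Psi(z)\bigr).
\]
If $\|\zeta\|_1,\|t\|_1\leq A$, then $\|z\|_1\leq\beta A^2\leq R$ and $z^*\Sigma z\leq\zeta^*\sC\zeta+16M^2A^2$. Lemma \ref{improve}(b) then gives
\begin{equation}\label{psi}
|\Psi(z)|\leq\vartheta(1+\zeta^*\sC\zeta).
\end{equation}
For $V=Y+\ii G$ and $1\leq|\alpha|\leq2K$, we have $E[V^\alpha]=\partial_t^\alpha\Theta(0,0)$. By \eqref{cauchy} and \eqref{psi}, its modulus is at most $2(2K/A)^{|\alpha|}\leq K^{-80|\alpha|}$. So Proposition \ref{jackson} applies to $Y$.

\medskip\noindent\textit{Step 2: Fourier inversion in the steep directions.}
Let $\omega(w)=\exp(-e^{-4M}|w|^2/2)$, so that $\int\omega\leq e^{5M^3}$. Since $E[|W|^2]\leq m\beta^2$, inserting the weight $\omega$ in \eqref{split} changes each of $E[F(X)]$ and $E[F(Z)]$ by at most $M^2e^{-2M}$.

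Shift one coordinate of $w$ by an imaginary number of modulus at most $1$. Because $|\lambda_{jl}|\leq1$, we still have $|f_w(x)|\leq1$, and $|\omega|$ increases by a factor of at most $2$. Hence the Fourier transform of $w\mapsto\omega(w)f_w(x)$ is bounded by $2e^{5M^3-\|\xi\|_\infty}$ at frequency $\xi$, uniformly in $x$. Its integral outside $\mathcal B=[-H,H]^m$ is negligible. Up to a negligible error, therefore,
\begin{equation}\label{inversion}
E[\omega(W)f_W(Y)]=\int\omega(w)\mathcal I(w)\,dw,\qquad\mathcal I(w)=\int_{\mathcal B}e^{-\ii\ip\xi w}E[e^{\ii\ip\xi W}f_w(Y)]\frac{d\xi}{(2\pi)^m}.
\end{equation}

In $\mathcal I(w)$, replace $f_w(Y)$ by $Qf_w(Y)$, and then replace $e^{\ii\ip\xi W}$ by $e_J(\ii\ip\xi W)$. The errors are negligible by Proposition \ref{jackson}, Lemma \ref{improve}(a) and $\|Qf_w(Y)\|_2\leq2$. So, up to a negligible error uniform in $w$,
\begin{equation}\label{series}
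\mathcal I(w)=\sum_\alpha\chi(|\alpha|)\frac{E[\partial^\alpha f_w(G)]}{\alpha!}\partial^\alpha p_w(0),
\end{equation}
where
\[
p_w(t)=e^{-t^\top St/2}\int_{\mathcal B}e^{-\ii\ip\xi w}E[e_J(\ii\ip\xi W)e_J(\ip tY)]\frac{d\xi}{(2\pi)^m}.
\]

\medskip\noindent\textit{Step 3: a local limit estimate.}
We claim that, uniformly in $w\in\R^m$ and complex $t$ with $\|t\|_1\leq A$,
\begin{equation}\label{llt}
|p_w(t)-\phi(w)|\leq3\vartheta M^4\phi(w)+\text{negligible}.
\end{equation}
Put $\mathcal G(\zeta)=(2\pi)^{-m}e^{-\ip\zeta w}\Theta(\zeta,t)$. By Lemma \ref{improve}(a), and because $e^{-J+8M^2A^2}$ is negligible, we may replace $p_w(t)$ by $\int_{\mathcal B}\mathcal G(\ii\xi)\,d\xi$.

Let $\tau=(w^\top\sC^{-1}w)^{1/2}$ and $h=\min(1,M^2/\tau)\sC^{-1}w$. Then $h^\top\sC h\leq\min(M^4,\ip hw)$, and $\|h\|_\infty\leq M^2$ by \eqref{supC}. For $s\in[0,1]$ and $\xi\in\mathcal B$, \eqref{psi} yields
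\begin{equation}\label{Gbound}
|\mathcal G(sh+\ii\xi)|\leq2\exp(-s\ip hw/2-\xi^\top\sC\xi/4).
\end{equation}
The derivative in $s$ of $\int_{\mathcal B}\mathcal G(sh+\ii\xi)\,d\xi$ is the integral of $-\ii\sum_lh_l\partial_{\xi_l}\{\mathcal G(sh+\ii\xi)\}$, which reduces to integrals over the faces of $\mathcal B$. These are negligible by \eqref{Gbound}, since $\xi^\top\sC\xi\geq H^2$ there by \eqref{supC}. We may thus pass to $s=1$.

If $\tau>M^2$, then $\ip hw\geq M^4$, so both the integral and $\phi(w)$ are negligible. If $\tau\leq M^2$, completing the square shows that the integral equals $\phi(w)E[e^{\Psi(z)}1_{\mathcal B}(\xi)]$. Here $\xi\sim N(0,\sC^{-1})$, and $z$ corresponds to $(h+\ii\xi,t)$. By \eqref{psi}, this expectation differs from $1$ by at most
\[
e^{\vartheta(1+M^4)}(1-2\vartheta)^{-m/2}-1+P(\xi\notin\mathcal B)\leq3\vartheta M^4+me^{-H^2/2}.
\]
As $\phi\leq1$, this proves \eqref{llt}.

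\medskip\noindent\textit{Step 4: conclusion.}
Apply \eqref{cauchy} to $p_w-\phi(w)$ and insert the result in \eqref{series}. By Lemma \ref{logistic},
\[
[f_w]_{K/A}\leq f_w^{1-1/(2M)}\leq e(f_w+e^{-2M}).
\]
Consequently,
\[
|\mathcal I(w)-\phi(w)E[f_w(G)]|\leq9\vartheta M^4\phi(w)(E[f_w(G)]+e^{-2M})+\text{negligible}.
\]
Integrating against $\omega$ and using \eqref{split} and \eqref{inversion}, we conclude that
\[
|E[F(X)]-E[F(Z)]|\leq9\vartheta M^4E[F(Z)]+3M^2e^{-2M}\leq\varepsilon E[F(Z)]+e^{-M}.\qquad\qed
\]

\subsection{Proof of Lemma \ref{facets}}

Let $\xi_1,\dots,\xi_m$ be independent copies of $\xi$. Put $r=\sqrt s/(mA)$ and $\mathcal Q=[-r,r]^m$. For each $t\in\mathcal Q$, the vector $\xi(t)=(\xi+\sum_lt_l\xi_l)/\sqrt{1+|t|^2}$ is standard Gaussian. Define
\[
p_j=(\ip{v_j}{\xi_l})_{l\leq m}\in\R^m,\qquad L_j(t)=\ip{v_j}\xi+\ip{p_j}t.
\]
Let $\mathcal T$ be the set of $t\in\mathcal Q$ such that $\mathcal E$ holds for $\xi(t)$ and the lexicographically first admissible tuple satisfies $|\det(p_{j_1},\dots,p_{j_m})|\geq(\sigma/(4m))^m$.

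We first show that $P(t\in\mathcal T)\geq P(\mathcal E)/2$. Condition on a value of $\xi(t)$ for which $\mathcal E$ holds, and let $e_1,\dots,e_m$ be an orthonormal basis of the span of $v_{j_1},\dots,v_{j_m}$. The above determinant has modulus $\vol(v_{j_1},\dots,v_{j_m})\,|\det(\ip{e_k}{\xi_l})_{k,l}|$. The rows of the last matrix are conditionally independent Gaussian vectors with covariance $I-tt^\top/(1+|t|^2)\geq I/2$. Each row is therefore within $1/(4m)$ of the span of the previous ones with probability at most $1/(2m)$. This proves the claim, and so
\begin{equation}\label{average}
P(\mathcal E)\leq2E[\vol(\mathcal T)]/\vol(\mathcal Q).
\end{equation}

Outside an event of probability at most $(m+1)ne^{-A^2/2}$, we have $|\ip{v_j}\xi|\leq A$ and $\|p_j\|_\infty\leq A$ for all $j$. Assume this from now on. Then $|L_j|\leq2A$ on $\mathcal Q$, and $|L_j(t)-\ip{v_j}{\xi(t)}|\leq A|t|^2\leq s$.

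For $t\in\mathcal T$, let $\mathcal S_t$ be the simplex with vertices $0,p_{j_1},\dots,p_{j_m}$. Its volume is at least $(\sigma/(4m^2))^m$. If also $t'\in\mathcal T$, then $L_{j_l}(t')-L_{j_l}(t)\leq4s$ for each $l$, so $\ip p{t'-t}\leq4s$ for all $p\in\mathcal S_t$. Hence
\[
\ip{p-p'}{t-t'}\geq-8s\qquad(p\in\mathcal S_t,\ p'\in\mathcal S_{t'}).
\]
We now use Minty's change of variables for monotone relations. Put $\lambda=r/A$. The map $(t,p)\mapsto(t+\lambda p,p)$ preserves volume, and $t+\lambda p\in2\mathcal Q$ for $p\in\mathcal S_t$. If $t+\lambda p=t'+\lambda p'$, the last display gives $|p-p'|^2\leq8s/\lambda=8mA^2\sqrt s$. By Fubini's theorem,
\[
\vol(\mathcal T)\Bigl(\frac\sigma{4m^2}\Bigr)^m\leq\vol\{(t,p):t\in\mathcal T,\ p\in\mathcal S_t\}\leq2^m\vol(\mathcal Q)(8mA^2\sqrt s)^{m/2}.
\]
Thus $\vol(\mathcal T)/\vol(\mathcal Q)\leq(24m^3As^{1/4}/\sigma)^m$, and \eqref{average} completes the proof.\qed

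\subsection{Proof of Theorem \ref{main}}

The vector $(X,-X)$ also satisfies [C$_\delta$]. It therefore suffices to compare $P(X\leq y)$ and $P(Z\leq y)$ for $y\in\R^d$, with coordinatewise inequalities. General rectangles follow by monotone limits. Put
\[
R=\delta^{-1+\eta/2},\quad C_1=6C_0+6,\quad T=\lceil2C_1/\eta\rceil,\quad\ell=\lfloor R^{1/(40T(T+C_1))}\rfloor,\quad b=\ell^{40T}.
\]
By enlarging $C$, we may assume that $\delta$ is small, so that $\ell$ is large in terms of $\eta$. We may also assume $\log d\leq\ell$, since otherwise the asserted bound exceeds $1$. We have $b^{T+C_1}\leq R$ and $b^{-T}\leq C\delta^{1-\eta}$, so it suffices to prove a bound $Cb^{-T}$. For $0\leq t\leq T$, set
\[
\sigma_t=b^{-t},\qquad s_t=b^{-t-4},\qquad\beta_t=b^{t+5},\qquad m_t=\ell^{2t}\leq b^{1/20}.
\]

\medskip\noindent\textit{Step 1: a randomized procedure for deciding whether $x\leq y$.}
Let $x\in\R^d$ be the input. A \emph{test} of index $j$ against a number $c$ at level $t$ answers ``low'' with probability $g(\beta_t(x_j-c))$ and ``high'' otherwise. Different tests use independent randomness.

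The procedure keeps a set $\mathcal A$ of active indices, initially $\{1,\dots,d\}$, and a set $\mathcal S$, initially empty. Let $D(j)$ be the $L^2$ distance from $Z_j$ to the span of $(Z_l)_{l\in\mathcal S}$, for the current $\mathcal S$. This number depends only on $j$, $\mathcal S$ and $\Sigma$. At each level $t=1,\dots,T$, the procedure makes three passes through $\mathcal A$ in increasing order.
\begin{itemize}
\item[(i)] Test each $j$ against $y_j+2s_t$. At the first high answer, stop and \emph{reject}.
\item[(ii)] Test each $j$ against $y_j-2s_t$. At the first high answer, go to (iii). If there is none, stop and \emph{accept}.
\item[(iii)] Skip $j$ if $D(j)\leq\sigma_t$, and otherwise test it against $y_j-2s_t$. If the answer is low, remove $j$ from $\mathcal A$. If it is high, add $j$ to $\mathcal S$. As soon as $m_t$ indices have been added at this level, stop with an \emph{overflow}.
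\end{itemize}
A run is \emph{undecided} if it overflows or completes level $T$. By construction,
\begin{equation}\label{invariant}
D(j)\leq\sigma_{t-1}\quad\text{for all $j\in\mathcal A$ at the start of level $t$.}
\end{equation}

A run makes at most $3dT$ tests. Call a test \emph{faulty} if it answers low although $x_j>c+s_t$, or high although $x_j<c-s_t$. Since $\beta_ts_t=b$, a run contains a fault with probability at most $\pi_0:=3dTe^{-b}\leq b^{-T-1}$, whatever the input. In a run without faults, every removed index has $x_j\leq y_j$. Hence in such a run acceptance implies $x\leq y$, and rejection implies $x\not\leq y$. Moreover, reaching pass (iii) of level $t$ implies $|\max_j(x_j-y_j)|\leq3s_t$.

The sequence of answers, or \emph{transcript}, is determined by the positions of its high answers. There are at most $\sum_{u=1}^t(m_u+1)\leq2m_t$ of these in levels $1,\dots,t$. The number of possible transcripts of these levels is therefore at most
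\begin{equation}\label{count}
(3dT+1)^{2m_t}\leq e^{4\ell m_t}.
\end{equation}

\medskip\noindent\textit{Step 2: Gaussian input.}
Let the input be $Z$. By \eqref{nazarov}, pass (iii) of level $t$ is reached with probability at most $6s_t(\sqrt{2\ell}+2)+\pi_0\leq b^{-t}$. In particular,
\begin{equation}\label{reach}
P(\text{level $t$ is reached})\leq b^{1-t},\qquad P(\text{level $T$ is completed})\leq b^{-T}.
\end{equation}

Next fix a transcript of levels $1,\dots,t-1$ after which the run continues. It determines the sets $\mathcal A$ and $\mathcal S$ at the start of level $t$. Suppose that a run with this transcript has no faults and overflows at level $t$. Then $Z_j\leq y_j+3s_t$ for all $j\in\mathcal A$. In addition, there are $m_t$ indices in $\mathcal A$ with $Z_j\geq y_j-3s_t$ whose residuals, after projecting out $(Z_l)_{l\in\mathcal S}$, span a volume of at least $\sigma_t^{m_t}$.

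To bound the probability that $Z$ has these two properties, condition on $(Z_l)_{l\in\mathcal S}$ and divide the residuals by $\sigma_{t-1}$. By \eqref{invariant}, Lemma \ref{facets} applies with $s=3b^{-5}$, $\sigma=b^{-1}$ and $A=m=m_t$. It gives the bound
\[
2(32m_t^4b^{-1/4})^{m_t}+2(m_t+1)de^{-m_t^2/2}\leq3e^{-m_t}.
\]
By \eqref{count}, there are at most $e^{m_t/2}$ transcripts of the earlier levels. Summing over them and over $t$, we obtain
\begin{equation}\label{undecided}
P(\text{undecided})\leq b^{-T}+\pi_0+3Te^{-\ell^2/2}\leq2b^{-T}.
\end{equation}

\medskip\noindent\textit{Step 3: comparison of transcripts.}
Let $\mathfrak t$ be a complete transcript that ends at level $t$, and let $F_{\mathfrak t}(x)$ be its probability on input $x$. Since $1-g(u)=g(-u)$, this function has the form considered in Proposition \ref{relative}. It has one factor for each test. A test of $j$ at level $u\leq t$ contributes the vector $a=\pm\beta_ue_j$.

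Put $M=b^6$, and let $\mathcal S$ be the final set in $\mathfrak t$, so that $|\mathcal S|\leq2m_T\leq M$. By \eqref{invariant}, each variable $\ip aZ$ is within $\beta_u\sigma_{u-1}=M$ of the span of $(Z_l)_{l\in\mathcal S}$. Also $3dT\leq e^M$, $\beta_t\leq e^M$, and $\beta_tM^{C_0}/R\leq b^{t-1-T}\leq1$. Proposition \ref{relative} with $\beta=\beta_t$ gives
\[
|E[F_{\mathfrak t}(X)]-E[F_{\mathfrak t}(Z)]|\leq b^{t-1-T}E[F_{\mathfrak t}(Z)]+e^{-M}.
\]
There are at most $e^{M/2}$ complete transcripts by \eqref{count}. Using \eqref{reach}, we get
\[
\sum_{\mathfrak t}|E[F_{\mathfrak t}(X)]-E[F_{\mathfrak t}(Z)]|\leq\sum_{t=1}^Tb^{t-1-T}b^{1-t}+e^{-M/2}\leq(T+1)b^{-T}.
\]

For any random input $U$, Step 1 shows that
\[
P(\text{accept})-\pi_0\leq P(U\leq y)\leq P(\text{accept or undecided})+\pi_0.
\]
Apply this to $X$ and to $Z$, and combine it with the preceding bound and \eqref{undecided}. The result is
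\[
|P(X\leq y)-P(Z\leq y)|\leq(T+3)b^{-T}+2\pi_0\leq(T+4)b^{-T}.\qquad\qed
\]

\subsection{Proof of Corollary \ref{statu}}

Put $\delta=\sqrt2\,\Delta^{-1/(1+2\gamma)}$. For $3\leq k\leq\delta^{-2}$ we have $k!\leq(2k)^{k-2}\leq(2\delta^{-2})^{k-2}$. Also $(2\delta^{-2})^\gamma/\Delta\leq\delta$. Hence [C$_\delta$] holds, and Theorem \ref{main} applies.\qed

\subsection{Proof of Lemma \ref{strip}}

Let $\varphi(z)=\log E[e^{z\xi}]$ on the strip, and let $u=\re\varphi$. We have $u(x+\ii y)\leq u(x)=O(e^{|x|})$ and $u(x)\geq xE[\xi]$. Harnack's inequality on discs of radius $3/2$ with real centers gives $|u(x+\ii y)|=O(e^{|x|})$ for $|y|\leq1$.

Fix $\tau\in(0,1/2]$. The function $u(x+\ii y)-u(x+\ii(2\tau-y))$ is harmonic for $0<y<\tau$, nonnegative at $y=0$, and zero at $y=\tau$. Since $1<\pi/\tau$, the Phragm\'en--Lindel\"of principle shows that it is nonnegative throughout. Differentiating at $y=\tau$ gives $\im\varphi'(x+\ii\tau)\geq0$.

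We finish with the classical coefficient bound for typically real functions. For $j\geq1$,
\[
\frac{\kappa_{j+1}(\xi)}{j!\,2^j}=\frac2\pi\int_0^\pi\im\varphi'(e^{\ii t}/2)\sin(jt)\,dt.
\]
As $|\sin jt|\leq j\sin t$ on $[0,\pi]$, this gives $|\kappa_{j+1}(\xi)|\leq j\cdot j!\,2^{j-1}\kappa_2(\xi)$.\qed

\subsection{Proof of Proposition \ref{dpp}}

Let $\|a\|_1\leq1$. Then $\ip aX=\sigma^{-1}(\Xi(f)-E[\Xi(f)])$ for a compactly supported $f$ with $|f|\leq1$, and $\Var[\ip aX]\leq1$. If Lemma \ref{strip} applies to $\Xi(f)$, it gives $|\kappa_k(\ip aX)|\leq k!(2/\sigma)^{k-2}$, and Theorem \ref{main} finishes the proof. We check its hypotheses. For fixed $z$ with $|\im z|<\pi/2$, the function $\re e^{zf}$ is bounded below by a constant $c\in(0,1]$.

In the determinantal case, restrict $\mathcal K$ to a compact set containing the support of $f$. Then (see \cite{Sos00})
\[
E[e^{z\Xi(f)}]=\det(I-\mathcal K+\mathcal K^{1/2}e^{zf}\mathcal K^{1/2}).
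\]
The operator on the right has real part at least $cI$, so the determinant is nonzero. For real $x$, the same formula gives $\log E[e^{x\Xi(f)}]\leq e^{|x|}\operatorname{tr}\mathcal K$.

In the strongly Rayleigh case, $\Xi(f)$ is bounded. By \cite[Theorem 4.5]{BBL}, if a polynomial with nonnegative coefficients has no zero with all variables in the upper half-plane, then neither does its homogenization. Evaluate the homogenized generating polynomial at $(\ii e^{zf(v)})_v$, with the additional variable equal to $\ii$. This gives $E[e^{z\Xi(f)}]\neq0$.\qed

\subsection{Proof of Proposition \ref{spin}}

Let $\|a\|_1\leq1$. Then $\ip aX=(\lambda n)^{-1/2}\ip f{\xi-E[\xi]}$ for some $f\in[-1,1]^n$. The function $\log E[e^{z\ip f\xi}]$ is holomorphic for $|z|<r$, vanishes at $0$, and has real part at most $nr$. Carath\'eodory's coefficient inequality gives $|\kappa_k(\ip f\xi)|\leq2k!\,nr^{1-k}$. For $k\geq3$ it follows that
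\[
\frac{|\kappa_k(\ip aX)|}{k!}\leq\frac2{\lambda r}(r\sqrt{\lambda n})^{-(k-2)}\leq\Bigl(\frac2{\lambda^{3/2}r^2\sqrt n}\Bigr)^{k-2}.
\]
The claim now follows from Theorem \ref{main}.\qed

\end{document}
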